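\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The wild monodromy of congruent $F$-isocrystals}
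\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a smooth curve in characteristic $p$. Two lisse $\ell$-adic sheaves on $U$ that are congruent modulo $\ell$ have the same wild monodromy. In this article we prove a counterpart for $\ell=p$. Let $M$ be an overconvergent $F$-isocrystal on $U$. We show that there is an $N$, depending only on $p$, the rank of $M$, its total Swan conductor, and the Euler characteristic of $U$, such that every overconvergent $F$-isocrystal congruent to $M$ modulo $p^N$ has the same wild monodromy as $M$. Here congruence refers to the Galois representations given by the slope filtration. We also prove an approximate version that is uniform over all curves and all conductors. As a consequence, a cuspidal representation of $GL_r$ over a function field is congruent, modulo a fixed power of $p$, to only finitely many others with a given $p$-adic coefficient field and a given set of bad places, with no bound on the level. The main step is a minimal slope theorem for rescaled limits of $F$-crystals.
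\end{abstract}

\section{Introduction}
\subsection{Motivation}
Let $U$ be a smooth affine curve over an algebraically closed field of characteristic $p$ and let $\ell\neq p$. Wild inertia groups are pro-$p$, while the kernel of $GL_r(\Z_\ell)\to GL_r(\mathbb{F}_\ell)$ is pro-$\ell$. The wild monodromy of a lisse $\ell$-adic sheaf on $U$ is therefore determined by its reduction modulo $\ell$. This fact lies behind Deligne's theorem that congruent sheaves have the same Euler characteristic (see \cite{Illusie}). The same principle is at work in Raynaud's criterion for semistable reduction (see \cite[IX, 4.7]{SGA7}) and in Carayol's comparison of the levels of congruent modular forms (see \cite{Carayol}).

For $\ell=p$ one works with overconvergent $F$-isocrystals. These have local monodromy representations, by the theorem of Andr\'e, Kedlaya and Mebkhout. However, the local representations come from solving a differential equation, and they are not restrictions of a global representation that could be reduced modulo $p$. Kedlaya points out in the introduction to \cite{Ked-comp} that arguments using residual representations generally do not carry over to $\ell=p$, and that the control of wild ramification is a key instance. Such control has to be assumed in the main theorem of Grubb--Kedlaya--Upton \cite{GKU}.

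An $F$-isocrystal $M$ does give rise to Galois representations: there is one, $V_\lambda(M)$, for each slope $\lambda$ of its generic Newton polygon. For an ordinary abelian variety they are the $p$-adic Tate module and its dual. They look quite different from the local monodromy. They are often infinitely ramified where $M$ has no singularity, and they can be abelian where the local monodromy is not. This leads to the following problem.
\begin{quote}
\emph{Do the representations $V_\lambda(M)$ modulo a finite power of $p$ determine, or at least bound, the wild monodromy of $M$?}
\end{quote}
For unit-root $M$ the answer is yes, since the local monodromy is the restriction of $V_0(M)$ (see \cite{Tsu-finite}). To infinite precision, the minimal slope theorem of Tsuzuki \cite{Tsu-min} and D'Addezio \cite{DAddezio}, which builds on work of de Jong \cite{deJong}, says that an irreducible $M$ is determined by its piece of smallest slope. We know of no earlier result of this kind to finite precision for $F$-isocrystals with several slopes and unbounded conductor. In this article we solve the problem for all ranks and all slopes.

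\subsection{Monodromy results}
\subsubsection{Global results}
Let $X$ be the smooth compactification of $U$, let $S=X-U$, and let $K$ be the function field. We set $b(U)=2g_X-1+|S|$. For $x\in S$ let $G_x\subset G_K$ be a decomposition group, with wild inertia subgroup $P_x$ and upper ramification groups $G_x^u$. We write $D_x(M)$ for the local monodromy representation of an overconvergent $F$-isocrystal $M$ and $\Sw(M)$ for the sum of the Swan conductors of the $D_x(M)$.

\begin{definition}\label{def:cong}
Let $H$ be a subgroup of $G_K$. We say that $M$ and $M'$ are \emph{congruent modulo $p^N$ on $H$} if they have the same generic Newton polygon and, for every slope $\lambda$, each element of $H$ has the same characteristic polynomial modulo $p^N$ on $V_\lambda(M)$ and on $V_\lambda(M')$. We say they are \emph{wildly congruent} modulo $p^N$ if this holds on $P_x$ for every $x\in S$.
\end{definition}

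\noindent No lattices are involved. Wild congruence imposes no condition at the points of $U$ where the Newton polygon jumps.

\begin{theorem}\label{thm:exact}
Fix $p$, $r$ and $\beta>0$. There exists $N=N(p,r,\beta)$ with the following property. Let $M$ and $M'$ be overconvergent $F$-isocrystals of rank $r$ on $U$ that are wildly congruent modulo $p^N$, and assume that $b(U)+\Sw(M)\le\beta$. Then
\[D_x(M)|_{P_x}\cong D_x(M')|_{P_x}\qquad\text{for all }x\in S.\]
In particular, $M$ and $M'$ have the same Swan conductors and the same Euler characteristic.
\end{theorem}

\noindent Nothing is assumed about the conductor of $M'$. We deduce Theorem \ref{thm:exact} from a statement in which $N$ does not depend on $\beta$. Define
\[\Delta_x(M,M')=\inf\{u>0~|~D_x(M)\text{ and }D_x(M')\text{ are isomorphic on }G_x^u\}.\]

\begin{theorem}\label{thm:uniform}
Fix $p$, $r$ and $\epsilon>0$. There exists $N=N(p,r,\epsilon)$ such that any two overconvergent $F$-isocrystals of rank $r$, on any $U$, that are wildly congruent modulo $p^N$ satisfy
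\[\frac1r\,|\Sw(M)-\Sw(M')|\;\le\;\sum_{x\in S}\Delta_x(M,M')\;\le\;\epsilon\,\big(b(U)+\Sw(M)\big).\]
\end{theorem}

The hypothesis of these theorems is local, but the conclusion has to involve the global curve. The next example shows that $N$ must depend on $\beta$ in Theorem \ref{thm:exact}, and that Theorem \ref{thm:uniform} is false for $\epsilon=0$.

\begin{example}
The Bessel $F$-isocrystal on $\mathbb{G}_m$ has rank two over $\Q_p(\zeta_p)$ and slopes $0$ and $1$. Its local monodromy at $\infty$ is irreducible (see \cite{Dwork} and \cite{Andre-Bessel}). Let $M$ be the underlying $F$-isocrystal of rank $2(p-1)$. The representations $V_0(M)$ and $V_1(M)$ are abelian. Thus for every $N$ there is an abelian cover of $\mathbb{G}_m$ on which $M$ becomes congruent modulo $p^N$ to a constant $F$-isocrystal. The commutator subgroup of $G_\infty$ lies in $P_\infty$ and acts nontrivially on $D_\infty(M)$, so $M$ remains wildly ramified on all of these covers.
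\end{example}

\subsubsection{Arithmetic consequences}
Now suppose that $U$ comes from a geometrically connected curve $U_0$ over a finite field. Fix an isomorphism $\mathbb{C}\cong\overline{\Q}_p$ and a compatible system of rational powers of $p$. For a finite extension $E$ of $\Q_p$, let $\Pi_r(U_0,E)$ be the set of cuspidal automorphic representations $\pi$ of $GL_r$ that are unramified on $U_0$, have central character of finite order, and have Hecke eigenvalues $a_m(\pi,x)$ in $E$. Here $a_m(\pi,x)$ is the $m$-th elementary symmetric function of the Satake parameters at $x$. The level at $S$ is arbitrary, so this set can be infinite.

By Abe's correspondence \cite{Abe} and the slope filtration, there are rational numbers $\lambda_1\le\dots\le\lambda_r$ such that the Satake parameters at all but finitely many $x$ have valuations $\lambda_i\deg x$, with degrees taken over $\mathbb{F}_p$. We call $\pi$ and $\pi'$ \emph{congruent modulo $p^N$} if they have the same $\lambda_i$ and if their integrally normalized eigenvalues
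\[\tilde a_m(\pi,x)=p^{-(\lambda_1+\dots+\lambda_m)\deg x}\,a_m(\pi,x)\qquad(1\le m\le r)\]
agree modulo $p^N$ for all but finitely many $x$.

\begin{corollary}\label{cor:aut}
There exists $N=N(r,E)$ such that, for every $U_0$, each congruence class modulo $p^N$ in $\Pi_r(U_0,E)$ is finite.
\end{corollary}

\noindent We also obtain a substitute at $\ell=p$ for the wild part of Raynaud's criterion.

\begin{corollary}\label{cor:av}
Fix $p$, $d$ and $\epsilon>0$. There exists $N=N(p,d,\epsilon)$ with the following property. Let $A\to U_0$ be a generically ordinary abelian scheme of relative dimension $d$, such that $P_x$ acts trivially on $A[p^N](\overline K)$ for all $x\in S$. Then the total Swan conductor of the $\ell$-adic Tate module of $A$ is at most $\epsilon\, b(U)$. In particular, $A$ is tamely ramified if $b(U)<1/\epsilon$.
\end{corollary}

\subsection{Hasse orders and rescaled limits}
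We briefly describe the proof. After passing to a Galois cover $Y\to X$, the isocrystal $M$ has a logarithmic lattice $\cM$. At each boundary point we attach to $\cM$ an integer $h$, its \emph{Hasse order}, which measures how quickly the slope filtration degenerates. Our local result, Theorem \ref{thm:local}, says that if $\cM$ and $\cM'$ are congruent to high precision, then their monodromy characters agree on every element whose lower ramification number exceeds $\epsilon(h+h')$. On the other hand, the sum of the Hasse orders is bounded by a multiple of the degree of the logarithmic canonical bundle of $Y$. This uses Harder--Narasimhan estimates of the kind found in \cite{Ked-comp}. The Riemann--Hurwitz formula bounds that degree in terms of the Swan conductors. The unknown conductor then appears on both sides of an inequality, on one side with a small coefficient.

The local result is proved by contradiction. Given a sequence of counterexamples, we divide the $t$-adic valuation by the ramification number and pass to a limit. The slope filtration survives because its poles modulo $p^n$ have order at most $C^nh$. This is a form of the logarithmic decay studied by Dwork--Sperber \cite{DS} and Kramer-Miller \cite{KM}. The limit ring need not have a discretely valued residue field, so the results of de Jong and Tsuzuki do not apply to it. We prove the analogue that we need with the left inverse $\psi$ of Frobenius, following arguments of Herr \cite{Herr} and Cherbonnier--Colmez \cite{CC} for $(\varphi,\Gamma)$-modules.

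\subsection{The question of an effective modulus}
Our argument does not give an explicit value of $N$. It would be interesting to know whether one can take $N=O(\log(1/\epsilon))$ in Theorem \ref{thm:uniform} for fixed $p$ and $r$. We also do not treat varieties of higher dimension.

\subsection{Outline}
The limit rings are constructed in \S\ref{sec:rings}. In \S\ref{sec:isoc} we recall what we need about $F$-isocrystals and define the Hasse order. The ramification theory is in \S\ref{sec:ram}, and the global bound on Hasse orders is in \S\ref{sec:hasse}. We prove the minimal slope theorem over the limit ring in \S\ref{sec:psi} and study limits of crystals in \S\ref{sec:limits}. The results stated above are proved in \S\ref{sec:main}.

\section{Conventions}\label{sec:conv}
The letter $k$ denotes an algebraically closed field of characteristic $p$ and $W=W(k)$. Unless stated otherwise, $F$-isocrystals have coefficients in $\Q_p$ and $F$ is the $p$-power Frobenius. Given a rank $r$ we put
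\[a=r!,\qquad q=p^a,\qquad c=2^rar^2,\qquad \varphi=F^a.\]
We let $\sigma$ denote the $q$-power Frobenius of $W$ and its extensions. The \emph{$\varphi$-slopes} are $a$ times the usual slopes, so they are integers. Multiplication by $p^\lambda$ has $\varphi$-slope $\lambda$. For a $k$-automorphism $g\ne1$ of $k((t))$ we set $i(g)=v_t(g(t)/t-1)$. The valuation of a matrix is the least valuation of its entries.

We fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$. A property holds for \emph{almost all} $j$ if it holds on a member of $\omega$.

\section{Some limit rings}\label{sec:rings}
\subsection{Laurent series}
Let $\cO_k$ be the $p$-adic completion of $W((t))$. For $f\in\cO_k$ let $w_n(f)$ be the $t$-adic order of $f$ modulo $p^{n+1}$. We use the operators $\theta=t\frac{d}{dt}$ and
\[\sigma\Big(\sum b_et^e\Big)=\sum\sigma(b_e)t^{qe},\qquad \psi\Big(\sum b_et^e\Big)=\sum\sigma^{-1}(b_{qe})t^e.\]
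They satisfy $\psi(f\sigma(f'))=\psi(f)f'$. We have
\begin{equation}\label{eq:w}
\begin{gathered}
w_n(f+f')\ge\min(w_n(f),w_n(f')),\qquad w_n(ff')\ge\min_{l+l'=n}\big(w_l(f)+w_{l'}(f')\big),\\
w_{n+1}(pf)=w_n(f),\quad w_n(\sigma f)=qw_n(f),\quad w_n(\psi f)\ge \tfrac1q w_n(f),\quad w_n\big(\tbinom\theta l f\big)\ge w_n(f).
\end{gathered}
\end{equation}

\subsection{Rescaled limits}\label{ss:limit}
Suppose that for each $j\in\mathbb{N}$ we are given a field $k_j$, an integer $i_j\ge1$, and a continuous $W(k_j)$-automorphism $g_j$ of $W(k_j)[[t]]$ with $g_j(t)\equiv t \bmod t^{i_j+1}$. Then $g_j$ acts on $\cO_{k_j}$ and preserves every $w_n$. Define
\[\cO=\varprojlim_n\ \prod\nolimits_\omega\cO_{k_j}/p^{n+1},\]
where $\prod_\omega$ is the ultraproduct. This is a complete discrete valuation ring with uniformizer $p$. If $f\in\cO$ is represented modulo $p^{n+1}$ by $(f_j)$, we put
\[w_n(f)=\lim_\omega\frac{w_n(f_j)}{i_j}\in[-\infty,\infty].\]
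Let $\cB$ be the subring of elements with $w_n(f)>-\infty$ for all $n$. Let $\mathcal{I}\subset\cB$ be the ideal of elements with $w_n(f)=\infty$ for all $n$. We set
\[\cA=\cB/\mathcal{I},\qquad\cE=\cA[1/p].\]
The $w_n$ descend to $\cA$. The operators $\sigma,\psi,\binom\theta l$ and $g=(g_j)$ act on $\cO$, $\cB$ and $\cA$, and \eqref{eq:w} holds on $\cB$ and $\cA$.

\begin{lemma}\label{lem:B}
The ring $\cB$ is $p$-adically closed in $\cO$ and $\cB\cap p\cO=p\cB$. The quotient $\cB/p$ is a valuation ring of $\cO/p$. The ring $\cA$ is a complete discrete valuation ring with uniformizer $p$.
\end{lemma}
\begin{proof}
Both $\cB$ and $\mathcal{I}$ are closed, and both are saturated for multiplication by $p$ by \eqref{eq:w}. Taking Teichm\"uller lifts of coefficients gives a lift $[f]\in\cO$ of any $f\in\cO/p$, with $w_n([f])=w_0(f)$ for all $n$. Hence $\cB/p$ is the valuation ring $\{w_0>-\infty\}$ and $\mathcal{I}/p$ is its maximal ideal. It follows that $\cA$ is $p$-torsion free and complete, and that $\cA/p$ is a field.
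\end{proof}

\subsection{Overconvergent elements}
Let $\cA^\dagger$ be the subring of those $f\in\cA$ for which there is a $C>0$ with $w_n(f)\ge-C(n+1)$ for all $n$. Put $\cE^\dagger=\cA^\dagger[1/p]$. Note that $\cE^\dagger\cap\cA=\cA^\dagger$.

\begin{lemma}
The ring $\cE^\dagger$ is a $p$-adically dense subfield of $\cE$.
\end{lemma}
\begin{proof}
The lifts $[f]$ show that $\cA^\dagger$ surjects onto $\cA/p$, which gives density. It remains to invert $1-z$ for $z\in p\cA^\dagger$. For some $C$ we have $w_n(z)\ge-Cn$ for all $n$. These inequalities define a closed subring of $\cA$, so they also hold for $\sum_l z^l$.
\end{proof}

For $s>0$ and $f\in\cA$ put $v_s(f)=\inf_n(n+s\,w_n(f))$. We have $v_s(ff')\ge v_s(f)+v_s(f')$ and $v_s(pf)=v_s(f)+1$, and $v_s(f)=\infty$ only for $f=0$. Let $\cE^s$ be the completion of $\{v_s>-\infty\}[1/p]$ with respect to $v_s$. Any finite subset of $\cE^\dagger$ lies in $\{v_s>-\infty\}[1/p]$ for all small $s$. The operators $g^{\pm1}$ and $\binom\theta l$ do not decrease $v_s$. Let $\eta=g^{-1}(t)/t-1$, so that $v_s(\eta)\ge s$. On $\cE^s$ we have Taylor's formula
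\begin{equation}\label{eq:taylor}
g^{-1}(f)=\sum_{l\ge0}\eta^l\binom\theta l f.
\end{equation}
Indeed, at the index $j$ the remainder after $l$ terms sends $t^e$ into $t^{e+li_j}W(k_j)[[t]]$. In the limit it therefore raises every $w_n$ by at least $l$.

\section{$F$-isocrystals and local crystals}\label{sec:isoc}
\subsection{Slope filtrations}\label{ss:slopes}
Let $R$ be a complete discrete valuation ring with uniformizer $p$ and a lift $\sigma$ of the $q$-power map. A finite dimensional vector space over $R[1/p]$ with a $\sigma$-semilinear map whose linearization is bijective has a unique filtration with isoclinic graded pieces of increasing slopes (see \cite{Katz-slope} and \cite[Theorem 14.4.15]{Ked-book}). We will use the following standard lemma (compare \cite{Zink}).

\begin{lemma}\label{lem:stable}
Let $\Phi$ be such a map, with nonnegative slopes, on a space of dimension $n$. For any lattice $\cL$, the lattice $\sum_{l<n}R\Phi^l(\cL)$ is stable under $\Phi$.
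\end{lemma}
\begin{proof}
Put $\cL_m=\sum_{l<m}R\Phi^l(\cL)$ and $\cL_\infty=\bigcup\cL_m$. This is a lattice because the slopes are nonnegative. Since $\cL_{m+1}=\cL+R\Phi(\cL_m)$, the chain $\cL_m+p\cL_\infty$ is constant as soon as two consecutive terms agree. Thus $\cL_n+p\cL_\infty=\cL_\infty$, and Nakayama's lemma applies.
\end{proof}

Let $M$ be an overconvergent $F$-isocrystal of rank $r$ on $U$. Over a dense open subset it has a slope filtration by convergent subobjects. The graded piece $\gr_\lambda M$ is unit-root for $p^{-a\lambda}\varphi$. We let $V_\lambda(M)$ be the corresponding $\Q_q$-representation of $G_K$ (see \cite[\S4]{Katz-modular}). Its characteristic polynomials do not change if $a$ is replaced by a multiple. The functor $V_\lambda$ is exact.

\subsection{Local monodromy}\label{ss:facts}
We use the following known results.
\begin{enumerate}[label=(\alph*)]
\item\label{f:mon} For $x\in S$ there is an exact functor $M\mapsto D_x(M)$ to $r$-dimensional representations of $G_x$ over $W[1/p]$ with finite image (see \cite{Andre}, \cite{Ked-mon}, \cite{Mebkhout}). Let $Y\to X$ be a Galois cover whose inertia groups act trivially on the $D_x(M)$, in the sense that each completion of $Y$ above $x$ contains the field cut out by $D_x(M)$. Then the pullback of $M$ extends functorially to a convergent log-isocrystal on $Y$ with nilpotent residues (see \cite[Theorem 6.4.5]{Ked-ss}). The fiber of this extension at a point above $x$, as a representation of $P_x$, is $D_x(M)$.
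\item\label{f:DK} If $M$ is irreducible, then its consecutive generic slopes differ by at most one. This is \cite[Theorem 1.1.5]{DK}, together with the full faithfulness theorem of \cite{Ked-ff}.
\item\label{f:GOS} The Euler characteristic of $M$ is $r(1-b(U))-\Sw(M)$ (see \cite[\S4]{Ked-Weil}).
\end{enumerate}

\subsection{Local crystals and the Hasse order}\label{ss:local}
\begin{definition}
A \emph{local crystal} of rank $r$ is a free log crystal $\cM$ on $k[[t]]$ with nilpotent residue, together with a $q$-Frobenius $\varphi$ that is an isogeny and whose generic $\varphi$-slopes are integers in $[0,ar]$.
\end{definition}

\noindent Concretely, $\cM$ is a free $W[[t]]$-module with an operator $\theta$ satisfying the Leibniz rule and a $\sigma$-semilinear map $\varphi$ with $\theta\varphi=q\varphi\theta$. Let $\nu_m$ be the sum of the $m$ smallest generic $\varphi$-slopes. The determinant of $\varphi$ is $p^{\nu_r}$ times a unit, so $p^c\cM$ lies in the span of $\varphi(\cM)$.

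For $1\le m\le r$ let $\Phi_m=p^{-\nu_m}\varphi$, acting on $\wedge^m\cM[1/p]$. We let $\cN_m$ be the reflexive hull of
\begin{equation}\label{eq:N}
\sum_{l<\binom rm}W[[t]]\,\Phi_m^l(\wedge^m\cM).
\end{equation}
It is a free log crystal with $\wedge^m\cM\subset\cN_m\subset p^{-c}\wedge^m\cM$. By Lemma \ref{lem:stable} it is stable under $\Phi_m$. Let $\cN_m^0\subset\cN_m/p$ be the saturation of the span of the image of $\Phi_m^{l}$, where $l=\binom rm$. Then $\Phi_m$ has nonzero determinant on $\cN_m^0$, and $\Phi_m^l$ vanishes on the quotient of $\cN_m/p$ by $\cN_m^0$.

\begin{definition}
The \emph{Hasse order} of $\cM$ is $h(\cM)=\sum_{m=1}^r v_t\big(\det(\Phi_m|\cN_m^0)\big)$.
\end{definition}

Now let $P$ be a finite $p$-group of $k$-automorphisms of $L=k((t))$, with fixed field $K_0$, and let $\cM$ be a $P$-equivariant local crystal. The crystals $\cN_m$ are then $P$-equivariant as well. The generic fiber of $\cM$ descends to $K_0$, so its graded pieces give representations of $G_{K_0}$ and Definition \ref{def:cong} applies. We lift $g\in P-\{1\}$ to an automorphism of $W[[t]]$ with $g(t)\equiv t\bmod t^{i(g)+1}$. Then $g$ acts on $\cM$ by a horizontal semilinear bijection. Modulo $t$ these maps give a representation of $P$ on $\cM/t\cM$.

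\begin{lemma}\label{lem:binom}
If $l\le q^n$, then $\binom\theta l\cM\subset p^{-cn}\cM$.
\end{lemma}
\begin{proof}
For $1\le l\le q^n$ the polynomial $\binom{q^nZ}{l}=\frac{q^nZ}{l}\prod_{0<e<l}\big(\frac{q^nZ}{e}-1\big)$ lies in $\Z_p[Z]$. Since $\binom\theta l\varphi^n=\varphi^n\binom{q^n\theta}{l}$, the operator $\binom\theta l$ maps $\varphi^n(\cM)$ into $\cM$. By the Leibniz rule
\begin{equation}\label{eq:leibniz}
\binom\theta l(fv)=\sum_{e=0}^l\binom\theta ef\cdot\binom{\theta}{l-e}v,
\end{equation}
the same holds for the span of $\varphi^n(\cM)$. This span contains $p^{cn}\cM$.
\end{proof}

\section{Ramification theory}\label{sec:ram}
\subsection{Comparing two representations}
Let $D$ and $D'$ be $r$-dimensional representations over $W[1/p]$ of a finite quotient $I$ of $G_x$. Let $P\subset I$ be the wild inertia subgroup. As in the introduction, $\Delta$ is the infimum of the $u>0$ such that $D\cong D'$ on $I^u$. We refer to \cite{Serre} for ramification groups and conductors.

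\begin{lemma}\label{lem:ram}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{r:int} For $g\in P$ the trace $\tr(g|D)$ is an integer in $[-r,r]$.
\item\label{r:sw} We have $|\Sw(D)-\Sw(D')|\le r\Delta$.
\item\label{r:gap} Either $D\cong D'$ on $P$, or $\Delta\ge r^{-2}$.
\item\label{r:phi} Let $e\ge0$. If $\tr(g|D)=\tr(g|D')$ for all $g\in P-\{1\}$ with $i(g)>e$, then $\Delta\le e|P|/|I|$.
\item\label{r:faith} If $P$ acts faithfully on $D\oplus D'$, then $|P|\le(4r)!$ and $\frac1{|I|}\sum_{g\ne1}i(g)\le\Sw(D)+\Sw(D')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement \ref{r:int} holds because the $p$-power cyclotomic polynomials are irreducible over $W[1/p]$. Statement \ref{r:sw} follows from $\Sw(D)=\int_0^\infty\operatorname{codim}D^{I^u}du$. For \ref{r:gap}, the number
\[\dim\End(D)^{I^u}+\dim\End(D')^{I^u}-2\dim\Hom(D,D')^{I^u}\]
vanishes exactly when $D\cong D'$ on $I^u$. If $\Delta>0$, it is therefore a break of a representation of dimension $r^2$, and the Hasse--Arf theorem gives $\Delta\ge r^{-2}$. For \ref{r:phi}, the representations agree on the lower ramification group $I_v$ for all $v>e$, and the Herbrand function at $v$ is at most $v|P|/|I|$.

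For \ref{r:faith}, let $\xi$ be the character of $D\oplus D'$ on $P$. The virtual character $\prod_{l=-2r}^{2r-1}(\xi-l)$ vanishes away from the identity, where it takes the value $(4r)!$. So $|P|$ divides $(4r)!$; this is Blichfeldt's argument. Finally,
\[\Sw(D\oplus D')=\frac1{|I|}\sum_{g\in P-\{1\}}i(g)\,(2r-\xi(g)),\]
where each $2r-\xi(g)$ is at least one, and $i(g)=0$ for $g\notin P$.
\end{proof}

\subsection{Covers with prescribed ramification}
The next lemma is of a well-known type (see \cite{Harbater}). We include a proof.

\begin{lemma}\label{lem:cover}
Let $x_0\in U$. For each $x\in S$ let $L_x$ be a finite Galois extension of the completion $K_x$. There is a connected Galois cover $Y\to X$ that is \'etale outside $S\cup\{x_0\}$, tame at $x_0$, and has completion $L_x$ at the points above $x$.
\end{lemma}
\begin{proof}
By taking a compositum we may assume $S=\{x\}$. Let $V=X-\{x,x_0\}$, and let $I$ be the Galois group of $L_x/K_x$, with wild subgroup $P$. We need a map $\pi_1(V)\to I$ that is tame at $x_0$ and is conjugate to the given map on $G_x$. If $P=1$, choose a function with divisor congruent to $x-x_0$ modulo $|I|$ and extract its $|I|$-th root.

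Otherwise, let $A\subset P$ be a nontrivial elementary abelian normal subgroup of $I$. By induction there is a suitable map to $I/A$. It lifts to a map $f:\pi_1(V)\to I$, since $H^2(V,A)=0$. It also has a lift on $G_x$ conjugate to the given map, and a tame lift on $G_{x_0}$ by the Schur--Zassenhaus theorem. The differences between these local lifts and $f$ define a class in the middle term of the exact sequence
\[H^1(V,A)\to H^1(G_x,A)\oplus H^1(G_{x_0},A)\to H^2_c(V,A).\]
The last group vanishes, because $X$ has $p$-cohomological dimension at most one (see \cite[X, \S5]{SGA4}). We may therefore twist $f$ by a global cocycle so that it becomes conjugate to both local lifts.
\end{proof}

Let $d$ be the degree of such a cover, let $I_x$ be the Galois group of $L_x/K_x$, and let $T\subset Y$ be the reduced preimage of $S\cup\{x_0\}$. By the Riemann--Hurwitz formula,
\begin{equation}\label{eq:RH}
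\chi:=\deg\Omega^1_Y(\log T)=d\Big(b(U)+\sum_{x\in S}\frac1{|I_x|}\sum_{g\in I_x-\{1\}}i(g)\Big).
\end{equation}
Since $|T|\ge2$, we have $\chi\ge2g_Y\ge0$.

\section{A global bound for Hasse orders}\label{sec:hasse}
Let $M$ have rank $r$ and generic slopes in $[0,r]$. Let $Y\to X$ be as in Lemma \ref{lem:cover}, with group $\Gamma$, and assume that $G_{L_x}$ acts trivially on $D_x(M)$ for all $x\in S$. Choose a lift $(\mathfrak{Y},\mathfrak{T})$ of $(Y,T)$ over $W$. By \S\ref{ss:facts}\ref{f:mon}, the pullback of $M$ gives a vector bundle with a logarithmic connection on the generic fiber of $\mathfrak{Y}$. Its residues are nilpotent.

A locally free extension of this bundle to $\mathfrak{Y}$ is the same as a lattice in its completed stalk at the generic point of $Y$. Inclusions and stability under the connection can be checked on this stalk. By a \emph{lattice} we mean such an extension that is stable under the connection. Lattices exist, because applying a high power of $\varphi$ at the generic point clears the denominators of the connection. They are log crystals, so they can be pulled back by $\Gamma$ and by Frobenius. We write $\varphi(\cL)$ for the image of the Frobenius pullback of $\cL$. The sum of two lattices means the reflexive hull of their sum.

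\begin{proposition}\label{prop:hasse}
There is a lattice $\cM$, stable under $\Gamma$ and $\varphi$, whose completions $\cM_y$ satisfy
\[\sum_{y\in T}h(\cM_y)\le C_0\,\chi.\]
The constant $C_0$ depends only on $p$ and $r$.
\end{proposition}
\begin{proof}
Say that a lattice has \emph{depth at most $e$} if its reduction modulo $p$ receives a generically surjective map from a sum of line bundles of degree at least $-e$.

On the generic fiber, every subbundle stable under the connection has nilpotent residues and hence degree zero. So the generic fiber is semistable as a bundle with connection. Langton's theorem for connections \cite[Theorem 5.1]{Langer} then provides a lattice $\cL$ whose reduction $\overline\cL$ is semistable of degree zero as a bundle with logarithmic connection. A proper nonzero step $\mathcal{G}$ of the Harder--Narasimhan filtration of the bundle $\overline\cL$ has positive degree. Thus the connection induces a nonzero linear map $\mathcal{G}\to(\overline\cL/\mathcal{G})\otimes\Omega^1_Y(\log T)$. Consecutive Harder--Narasimhan slopes therefore differ by at most $\chi$, and the least slope is at least $-(r-1)\chi$. After twisting by a line bundle of degree $r\chi$, all slopes are at least $\chi\ge2g_Y$, so the twist is globally generated. This shows that $\cL$ has depth at most $r\chi$.

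A bound on the depth is preserved by sums, by $\Gamma$, and by multiplication by powers of $p$. It is multiplied by $q$ under $\varphi$ and by $m$ under $\wedge^m$. Put
\[\cM=\sum_{l<r}\sum_{\gamma\in\Gamma}\varphi^l(\gamma^*\cL).\]
This lattice is stable under $\Gamma$, and under $\varphi$ by Lemma \ref{lem:stable}. Define global lattices $\cN_m$ and subbundles $\cN_m^0\subset\cN_m/p$ as in \S\ref{ss:local}. These constructions commute with completion at $y\in T$. Each $\cN_m$ has depth at most $C\chi$, where $C=C(p,r)$. Write $n=\binom rm$. The bundle $\cN_m^0$ is generically a quotient of the $q^n$-Frobenius pullback of $\cN_m/p$. Hence $\deg\cN_m^0\ge-nq^nC\chi$. The determinant of $\Phi_m$ on $\cN_m^0$ is a nonzero section of $(\det\cN_m^0)^{\otimes(1-q)}$, so it has at most $(q-1)nq^nC\chi$ zeros. The proposition follows by summing over $m$.
\end{proof}

\section{A minimal slope theorem over the limit ring}\label{sec:psi}
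We keep the notation of \S\ref{ss:limit}.

\subsection{Basic definitions}
Let $R$ be one of $\cO,\cB,\cA,\cE,\cE^\dagger$. By a \emph{module} over $R$ we mean a finite free $R$-module with three operators: a $\sigma$-semilinear map $\varphi$ whose matrix is invertible over $R[1/p]$, a $g$-semilinear bijection $g$, and an additive map $\theta$ satisfying the Leibniz rule. No relations among them are required. Morphisms commute with all three. Over $\cE$ and $\cE^\dagger$ the modules form an abelian category in which every object has finite length. We write $[M]$ for the class of $M$ in the Grothendieck group. A module over $\cO$, $\cB$ or $\cA$ is \emph{\'etale} if the matrix of $\varphi$ is invertible over that ring.

A module over $\cE$ is \emph{filtered} if its $\varphi$-slopes are integers and its slope filtration is stable under $\theta$ and $g$. Subquotients of filtered modules are filtered. By Lemma \ref{lem:stable}, an isoclinic module of $\varphi$-slope $\lambda\in\Z$ has a basis in which $p^{-\lambda}\varphi$ has matrix in $GL_n(\cA)$. We call a module $M$ over $\cE^\dagger$ filtered if $M_\cE=M\otimes\cE$ is.

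\subsection{Fixed points of $\psi$}
\begin{lemma}\label{lem:exist}
Let $n\ge1$ and $A\in GL_n(\cA)$. The equation $\psi(Ax)=x$ has a nonzero solution in $\cA^n$.
\end{lemma}
\begin{proof}
Put $\Psi(x)=\psi(Ax)$. By successive approximation it suffices to show that $\Psi-1$ is surjective and not injective on $(\cA/p)^n$. Represent $A$ modulo $p$ by matrices $A_j\in GL_n(k_j((t)))$ such that $A_j$ and $A_j^{-1}$ have poles of order at most $Ci_j$, with $C$ an integer. We work at a single index $j$ and drop it from the notation. Put $e=Ci+1$ and $\phi(x)=A^{-1}\sigma(x)$, so that $\Psi\phi=1$. For $x\ne0$ we have
\begin{equation}\label{eq:contract}
v_t(\phi x)>v_t(x)\ \text{ if }v_t(x)\ge e,\qquad v_t(\Psi x)>v_t(x)\ \text{ if }v_t(x)\le-e,
\end{equation}
and $\cL=t^{-e}k[[t]]^n$ is stable under $\Psi$.

Let $z=t\,\phi(t^e\mathbf{e}_1)$, where $\mathbf{e}_1$ is the first basis vector. Then $\Psi z=0$ and $e\le v_t(z)\le 1+qe+Ci$. The sum $\sum_{l\ge0}\phi^lz$ converges, is fixed by $\Psi$, and has the same valuation as $z$. As $j$ varies these vectors give a nonzero fixed vector in $(\cA/p)^n$.

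Let $J$ be the image of $\Psi-1$ on $k((t))^n$. It contains every $y\in t^ek[[t]]^n$, since $y=(\Psi-1)\sum_{l\ge1}\phi^ly$. For every $y$ we have $\Psi y\equiv y\bmod J$. Hence $J$ contains $J_0=\sum_l\Psi^l(t^ek[[t]]^n)$, and by \eqref{eq:contract} every class modulo $J$ is represented in $\cL$. The quotient $\cL/J_0$ is a finite dimensional $k$-vector space on which $\Psi$ is $\sigma^{-1}$-semilinear. It is the sum of a part where $\Psi$ is nilpotent and a part where $\Psi$ is bijective. On the first $\Psi-1$ is invertible, and on the second it is surjective by Lang's theorem. Thus $J=k((t))^n$. Finally, \eqref{eq:contract} shows that any solution of $\Psi x-x=y$ has $v_t(x)\ge\min(v_t(y),-e)$. So surjectivity passes to the limit.
\end{proof}

\begin{lemma}\label{lem:oc}
Let $A$ be an $n\times n$ matrix over $\cA^\dagger$. Every solution $x\in\cA^n$ of $\psi(Ax)=x$ has entries in $\cA^\dagger$.
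\end{lemma}
\begin{proof}
Choose $C>0$ with $w_l(A)\ge-C(l+1)$ for all $l$. We prove the same bound for $x$ by induction on $l$. We may assume that $w_l(x)$ is finite. By \eqref{eq:w} there is an $e\le l$ with
\[q\,w_l(x)\ge w_{l-e}(A)+w_e(x).\]
If $e=l$, this gives $(q-1)w_l(x)\ge-C$. If $e<l$, it gives $q\,w_l(x)\ge-C(l+2)$. In both cases $w_l(x)\ge-C(l+1)$.
\end{proof}

\subsection{The quotient of largest slope}
For a nonzero filtered module $M$ over $\cE^\dagger$, let $Q(M)$ be the last graded piece of the slope filtration of $M_\cE$. The following is the analogue of Tsuzuki's theorem in its dual form. As in \cite{Tsu-min}, we compare two modules inside their common quotient.

\begin{proposition}\label{prop:minslope}
Let $M$ be a simple filtered module over $\cE^\dagger$. Then $Q(M)$ is simple, and it determines $M$ up to isomorphism.
\end{proposition}
\begin{proof}
After multiplying $\varphi$ by a power of $p$, we may assume that $Q=Q(M)$ has slope zero. On any module over $\cE$ the rule $\Psi(f\varphi(v))=\psi(f)v$ defines a functorial $\Q_p$-linear operator. In coordinates it is $x\mapsto\psi(Ax)$, where $A$ is the inverse of the matrix of $\varphi$.

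Let $M_-$ be the kernel of $M_\cE\to Q$. Then $M\cap M_-$ is a proper submodule of $M$, so $M$ embeds in $Q$. We claim that $M$ contains every $v\in Q$ with $\Psi v=v$. Choose a basis of $M_\cE$ adapted to the slope filtration, such that the diagonal block of $A$ for the slope $\lambda\le0$ is $p^{-\lambda}$ times an invertible matrix over $\cA$. After rescaling the blocks of the basis by powers of $p$, the other blocks of $A$ are divisible by $p$. Let $\cL$ be the lattice spanned by this basis. Then $\Psi(\cL\cap M_-)\subset p(\cL\cap M_-)$. If $\tilde v$ is any lift of $v$, then $\Psi\tilde v-\tilde v\in M_-$. Hence $\Psi^l\tilde v$ converges to a lift of $v$ that is fixed by $\Psi$. Since $\cE^\dagger$ is dense in $\cE$, the lattice $\cL$ has a basis contained in $M$. In that basis $A$ has entries in $\cA\cap\cE^\dagger=\cA^\dagger$. By Lemma \ref{lem:oc} the fixed lift lies in $M$. This proves the claim.

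Let $Q_1$ be a nonzero submodule of $Q$. It is isoclinic of slope zero, so by Lemma \ref{lem:exist} it contains a nonzero vector fixed by $\Psi$. Thus $M\cap Q_1\ne0$. As $M$ is simple and spans $Q$, we get $Q_1=Q$. Now let $M'$ be another simple filtered module with $Q(M')\cong Q$. Both $M$ and $M'$ embed in $Q$, and both contain the nonzero group $Q^{\Psi=1}$. Their intersection is a nonzero submodule of each, so $M\cong M'$.
\end{proof}

\begin{corollary}\label{cor:K0}
Let $M$ and $M'$ be filtered modules over $\cE^\dagger$. If $[M_\cE]=[M'_\cE]$, then $[M]=[M']$.
\end{corollary}
\begin{proof}
Suppose not. Write $[M]-[M']=\sum n_l[M_l]$, where the $M_l$ are simple and pairwise non-isomorphic and the $n_l$ are nonzero. We may assume that $Q(M_1)$ has the largest slope among the $Q(M_l)$. If $Q(M_1)$ is a constituent of $M_{l,\cE}$, then for reasons of slope it is a constituent of $Q(M_l)$. By Proposition \ref{prop:minslope} this forces $l=1$. So $Q(M_1)$ has multiplicity $n_1\ne0$ in $[M_\cE]-[M'_\cE]$, a contradiction.
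\end{proof}

\section{Limits of local crystals}\label{sec:limits}
\subsection{Local setup}\label{ss:setup}
For each $j$ let $P_j$ be a finite $p$-group of $k_j$-automorphisms of $L_j=k_j((t))$, and let $H_j$ be the absolute Galois group of its fixed field. Let $g_j\in P_j-\{1\}$ and $i_j=i(g_j)$. We lift $g_j$ as in \S\ref{ss:local} and form the rings of \S\ref{sec:rings}.

A sequence $(\cM_j)$ of $P_j$-equivariant local crystals of rank $r$ is \emph{bounded} if its generic slopes are independent of $j$ and $h(\cM_j)/i_j$ is bounded. Choose bases of the $\cM_j$. The matrices of $\varphi,\theta,g$, the inverse of the matrix of $g$, and $p^c$ times the inverse of the matrix of $\varphi$ all have entries in $W(k_j)[[t]]$. They therefore define a module $M$ over $\cE^\dagger$, which we call the \emph{limit} of the sequence. In the same way the crystals $\cN_{m,j}$, with Frobenius $\Phi_m$, define a module $\cN_m$ over $\cB$. After multiplying $\Phi_m$ by $p^{\nu_m}$ we have $\cN_m\otimes\cE=\wedge^mM_\cE$.

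\subsection{Growth of submodules}
Consider a module over $\cB$ with Frobenius matrix $\left(\begin{smallmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{smallmatrix}\right)$. Let $Z$ be a matrix over $p\cO$ such that the columns of $\left(\begin{smallmatrix}1\\Z\end{smallmatrix}\right)$ span a Frobenius-stable summand. This means
\begin{equation}\label{eq:riccati}
A_{21}+A_{22}\sigma(Z)=Z\big(A_{11}+A_{12}\sigma(Z)\big).
\end{equation}
Suppose that $Z=Z_0+p^nz$, where $n\ge1$ and $Z_0$ has entries in $p\cB$. Substituting in \eqref{eq:riccati} and using Lemma \ref{lem:B}, we find that
\begin{equation}\label{eq:digit}
A_{22}\sigma(z)-zA_{11}\ \text{ has entries in }\cB+p\cO.
\end{equation}
If \eqref{eq:digit} forces $z$ to have entries in $\cB+p\cO$, then induction on $n$ shows that $Z$ has entries in $\cB$. We apply this in two situations.

\begin{lemma}\label{lem:etale}
Base change from $\cB$ to $\cO$ is fully faithful on \'etale modules. If $\cL$ is \'etale over $\cB$, then every saturated submodule of $\cL\otimes\cO$ comes from an \'etale submodule of $\cL$ with \'etale quotient.
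\end{lemma}
\begin{proof}
We begin with submodules. Since $\cB/p$ is a valuation ring, we may choose a basis of $\cL$ in which the submodule is the graph of a matrix $Z$ over $p\cO$. By \eqref{eq:riccati} the block $A_{21}$ is divisible by $p$, so $A_{11}$ and $A_{22}$ are invertible over $\cB$. Suppose that \eqref{eq:digit} holds, and let $e_j\ge0$ be the pole order of $z$ modulo $p$ at the index $j$. Then $qe_j\le e_j+Ci_j$ for some $C$ and almost all $j$. Thus $z$ has entries in $\cB+p\cO$, and $Z$ has entries in $\cB$. The graph of $Z$ over $\cB$ is the intersection of the submodule with $\cL$, so it is stable under all three operators.

The matrix $Z$ of a morphism satisfies $A'\sigma(Z)=ZA$, with $A$ and $A'$ invertible over $\cB$. The same induction, starting from $n=0$, shows that it has entries in $\cB$.
\end{proof}

Let $(\cM_j)$ be bounded. Let $\cR_{m,j}$ be the intersection of $\cN_{m,j}\otimes\cO_{k_j}$ with the part of smallest slope of $\wedge^m\cM_j\otimes\cO_{k_j}[1/p]$. It is a nonzero direct summand on which $\Phi_m$ is \'etale. On the quotient $\Phi_m$ has positive slopes. These summands define a saturated submodule of $\cN_m\otimes\cO$.

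\begin{lemma}\label{lem:unitroot}
This submodule comes from a direct summand $\cR_m$ of $\cN_m$ that is \'etale over $\cB$. The map $\Phi_m$ is nilpotent modulo $p$ on $\cN_m/\cR_m$.
\end{lemma}
\begin{proof}
The reduction of $\cR_{m,j}$ modulo $p$ is $\cN^0_{m,j}\otimes L_j$. Choose a basis of $\cN_{m,j}$ whose first vectors reduce to a basis of $\cN_{m,j}^0$. Our submodule is then the graph of a matrix $Z$ over $p\cO$. At the index $j$, the determinant of $A_{11}$ modulo $p$ has valuation at most $h(\cM_j)$. As $h(\cM_j)/i_j$ is bounded, $A_{11}$ is invertible over $\cB$. We also have $A_{22}\sigma(A_{22})\cdots\sigma^{l-1}(A_{22})\equiv0\bmod p$ for $l=\binom rm$. Condition \eqref{eq:digit} says that
\[z\equiv y+A_{22}\sigma(z)A_{11}^{-1}\pmod p\]
for some $y$ over $\cB$. Substituting this relation into itself $l$ times shows that $z$ has entries in $\cB+p\cO$. Hence $Z$ has entries in $\cB$. The Frobenius matrix of its graph is $A_{11}+A_{12}\sigma(Z)$, which is invertible.
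\end{proof}

\subsection{Congruent sequences}
\begin{proposition}\label{prop:same}
Let $(\cM_j)$ and $(\cM'_j)$ be bounded sequences with limits $M$ and $M'$. Assume that $\cM_j$ and $\cM'_j$ are congruent modulo $p^{N_j}$ on $H_j$, where $N_j\to\infty$. Then $[M]=[M']$.
\end{proposition}
\begin{proof}
Let $R_m=\cR_m\otimes\cE\subset\wedge^mM_\cE$, and let $R_0$ be the trivial module of rank one. By Lemma \ref{lem:unitroot}, the submodule $R_m$ is the part of smallest slope, and this $\varphi$-slope is $\nu_m$. Thus $M_\cE$ has the same slopes as the $\cM_j$. If a step $M_l$ of its slope filtration has rank $m$, then $\wedge^mM_l=R_m$. This line is stable under $\theta$ and $g$, and hence so is $M_l$. Therefore $M$ is filtered. Moreover, if $m<r$ then
\[R_{m+1}\cong R_m\otimes(M_{l+1}/M_l).\]
The same holds for $M'$. Since $R_m$ has rank one in this formula, Corollary \ref{cor:K0} reduces us to proving $[R_m]=[R'_m]$ for all $m$.

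Fix $m$. Let $\Lambda_j$ and $\Lambda_j'$ be the $\Z_q$-representations of $H_j$ attached to $\cR_{m,j}$ and $\cR'_{m,j}$. For a suitable slope $\lambda$ and integer $e$, the representation $\Lambda_j$ is a lattice in
\begin{equation}\label{eq:lowest}
\Big(\bigotimes_{\mu<\lambda}\det V_\mu\Big)\otimes\wedge^eV_\lambda.
\end{equation}
So the characters of $\Lambda_j$ and $\Lambda'_j$ agree modulo $p^{N_j}$. Choose bases, and let the group $H=\prod_jH_j$ act through the $\omega$-limits of the matrices. This gives representations $\Lambda$ and $\Lambda'$ of $H$ over $\Z_q$ with the same character. They therefore have saturated $H$-stable filtrations whose graded pieces are isogenous up to order.

For each $n$ and almost all $j$, these filtrations are stable under $H_j$ modulo $p^n$, and the isogenies in both directions are $H_j$-equivariant modulo $p^n$. Indeed, otherwise we could choose an offending element of $H_j$ for almost all $j$ and obtain an offending element of $H$. Now apply the exact functor
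\[\Lambda_j/p^n\longmapsto\big(\Lambda_j/p^n\otimes_{\Z_q}\cO_{k_j}^{\mathrm{un}}\big)^{G_{L_j}},\]
where $\cO_{k_j}^{\mathrm{un}}$ is the maximal unramified extension. Here $\varphi$ and $\theta$ act on the second factor. The operator $g$ acts diagonally, through a lift $\gamma\in H_j$ of $g_j$ and the extension of $g_j$ to $\cO^{\mathrm{un}}_{k_j}$ that induces $\gamma$ on the residue field. This functor is defined on all $\Z_q/p^n$-representations of $H_j$, and it returns $\cR_{m,j}/p^n$ with its three operators.

We take the ultraproduct over $j$ and then the limit over $n$. The result is a pair of filtrations of $\cR_m\otimes\cO$ and $\cR'_m\otimes\cO$ by saturated submodules, with graded pieces that are isogenous up to order. By Lemma \ref{lem:etale}, the filtrations and the isogenies are defined over $\cB$. Base change to $\cE$ gives $[R_m]=[R'_m]$.
\end{proof}

\subsection{Recovering the monodromy}
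For a bounded sequence put $\tau_j=\tr(g_j|\cM_j/t\cM_j)$. By Lemma \ref{lem:ram}\ref{r:int}, there is an integer $\tau$ with $\tau_j=\tau$ for almost all $j$.

\begin{proposition}\label{prop:trace}
The integer $\tau$ depends only on $[M]$.
\end{proposition}
\begin{proof}
Consider the series
\begin{equation}\label{eq:gamma}
\gamma=g\circ\sum_{l\ge0}\eta^l\binom\theta l.
\end{equation}
At the index $j$ it converges $t$-adically on $\cM_j\otimes W(k_j)[1/p][[t]]$. The sum is the Taylor isomorphism, which is horizontal and $g_j^{-1}$-semilinear. So $\gamma$ is linear and horizontal there, and its trace is a constant. Reducing modulo $t$ shows that this constant is $\tau_j$.

Put $\kappa_l=sl-c\lceil\log_ql\rceil$, which tends to infinity for every $s>0$. By Lemma \ref{lem:binom}, the matrix of the $l$-th term of \eqref{eq:gamma} at the index $j$ has entries in $p^{-c\lceil\log_ql\rceil}t^{li_j}W(k_j)[[t]]$ for $l\ge1$. Hence \eqref{eq:gamma} converges on the free $\cE^s$-module spanned by the given basis of $M$. It is linear there by \eqref{eq:taylor} and \eqref{eq:leibniz}.

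We claim that its trace is $\tau$. Subtract from $\tau_j$ the traces of the matrices of the terms with $l<n$. The difference has denominators bounded independently of $j$. It equals the sum of the remaining traces, so each of its monomials $bt^e$ satisfies $v_p(b)+se/i_j\ge\min_{l\ge n}\kappa_l$. Its limit therefore has $v_s\ge\min_{l\ge n}\kappa_l$. Letting $n\to\infty$ proves the claim.

Finally, let $M'$ be the limit of another bounded sequence, with integer $\tau'$, and assume $[M]=[M']$. Choose bases of $M$ and $M'$ that are adapted to composition series and that correspond on isomorphic constituents. For small $s$, the changes of basis and their inverses have entries in $\cE^s$. In the new bases both matrices of $\gamma$ are block triangular. Each diagonal block is the series \eqref{eq:gamma} for a constituent, so the two matrices have the same diagonal blocks up to order. Thus $\tau=\tau'$ in $\cE^s$, and hence in $\Z$.
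\end{proof}

\section{Main results}\label{sec:main}
\subsection{Local results}
\begin{theorem}\label{thm:local}
Fix $p$, $r$ and $\epsilon>0$. There exists $N$ with the following property. Let $P$ be a finite $p$-group of $k$-automorphisms of $k((t))$ with fixed field $K_0$. Let $\cM$ and $\cM'$ be $P$-equivariant local crystals of rank $r$ that are congruent modulo $p^N$ on $G_{K_0}$. Then
\[\tr(g|\cM/t\cM)=\tr(g|\cM'/t\cM')\]
for every $g\in P-\{1\}$ with $i(g)>\epsilon\,\big(h(\cM)+h(\cM')\big)$.
\end{theorem}
\begin{proof}
Otherwise there is a sequence of counterexamples $(k_j,P_j,g_j,\cM_j,\cM'_j)$ with $N_j\to\infty$. Only finitely many generic Newton polygons are possible, so we may assume that the polygon is independent of $j$. Both sequences of crystals are then bounded. By Proposition \ref{prop:same} their limits have the same class. By Proposition \ref{prop:trace} the two traces agree for almost all $j$, a contradiction.
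\end{proof}

\subsection{Global results}
\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The first inequality follows from Lemma \ref{lem:ram}\ref{r:sw}. Write $\Delta_x=\Delta_x(M,M')$ and $\Delta=\sum_x\Delta_x$.

We first assume that the generic slopes lie in $[0,r]$. Let $\rho=\bigoplus_\lambda(V_\lambda(M)\oplus V_\lambda(M'))$. For $x\in S$ the group $\rho(G_x)$ has an open pro-$p$ subgroup. Hence $\rho(G_x)/\rho(P_x)$ is finite, and it corresponds to a tame extension of $K_x$. Let $L_x$ be the compositum of this extension with the field cut out by $D_x(M)\oplus D_x(M')$. Let $I_x$ be its Galois group, $P$ the wild subgroup, and $K_0$ the fixed field of $P$. Then $P$ acts faithfully on $D_x(M)\oplus D_x(M')$. Also $\rho(G_{K_0})=\rho(P_x)$, so $M$ and $M'$ are congruent modulo $p^N$ on $G_{K_0}$.

Choose a cover $Y\to X$ of degree $d$ by Lemma \ref{lem:cover}, and lattices $\cM$ and $\cM'$ by Proposition \ref{prop:hasse}. Let $\epsilon_1>0$ and let $N$ be given by Theorem \ref{thm:local} for $\epsilon_1$. By that theorem, \S\ref{ss:facts}\ref{f:mon}, and Lemma \ref{lem:ram}\ref{r:phi}--\ref{r:faith}, every $y$ above $x$ satisfies
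\[|I_x|\,\Delta_x\le(4r)!\,\epsilon_1\big(h(\cM_y)+h(\cM'_y)\big).\]
There are $d/|I_x|$ points above $x$. Summing over all $x$ and $y$ gives $d\Delta\le\epsilon_2\chi$, where $\epsilon_2=2C_0(4r)!\,\epsilon_1$. By \eqref{eq:RH} and Lemma \ref{lem:ram}\ref{r:faith} and \ref{r:sw},
\[\Delta\le\epsilon_2\big(b(U)+\Sw(M)+\Sw(M')\big)\le\epsilon_2\big(b(U)+2\Sw(M)+r\Delta\big).\]
Choose $\epsilon_1$ so that $\epsilon_2\le\min(\epsilon/4,1/(2r))$. Then $\Delta\le\epsilon(b(U)+\Sw(M))$.

We now treat arbitrary slopes. Since $V_\lambda$ and $D_x$ are exact, we may assume that $M$ and $M'$ are semisimple. Partition their common set of generic slopes by cutting at each gap greater than one. By \S\ref{ss:facts}\ref{f:DK}, the slopes of an irreducible summand lie in a single part. This gives decompositions $M=\bigoplus M_l$ and $M'=\bigoplus M'_l$ with at most $r$ terms, such that $M_l$ and $M'_l$ are wildly congruent modulo $p^N$. The slopes of each pair lie in an interval of length at most $r_l-1$, where $r_l$ is the rank. Multiplying $F$ by a power of $p$ moves them into $[0,r_l]$, and changes neither the congruence nor the local monodromy. We apply the first case to each pair with $\epsilon/r$ in place of $\epsilon$, taking $N$ large enough for all ranks up to $r$. The theorem follows, since $\Delta_x\le\sum_l\Delta_x(M_l,M'_l)$ and $\Sw(M_l)\le\Sw(M)$.
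\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Apply Theorem \ref{thm:uniform} with $\epsilon<1/(r^2\beta)$. Then $\Delta_x<r^{-2}$ for every $x$, and we conclude by Lemma \ref{lem:ram}\ref{r:gap} and \S\ref{ss:facts}\ref{f:GOS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aut}]
By \cite{Abe}, each $\pi\in\Pi_r(U_0,E)$ corresponds to an irreducible overconvergent $F$-isocrystal $M_\pi$ with coefficients in $\overline\Q_p$. Its Frobenius eigenvalues are the Satake parameters, and they determine it. So $M_\pi$ is isomorphic to its conjugates over $E$. The obstruction to descent lies in the Brauer group of $E$. It is killed by $r$, because $\det M_\pi$ is a character of finite order with values in $E$. Hence $M_\pi$ descends to the unramified extension of $E$ of degree $r$. This bounds the denominators of its slopes. We may therefore fix an extension $E'$, depending only on $r$ and $E$, over which every $M_\pi$ is defined and which contains $p^\lambda$ for every slope $\lambda$ that occurs. Let $n=r[E':\Q_p]$ and take $N=N(p,n,1/n)$ from Theorem \ref{thm:uniform}.

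The graded piece of slope $\lambda$, with Frobenius $p^{-\lambda}F$, gives an $E'$-linear representation $V_\lambda$ of the Galois group of the function field of $U_0$. When $\deg x$ is large, $\tilde a_m(\pi,x)$ is congruent modulo $p^N$ to the trace of Frobenius on the representation \eqref{eq:lowest}. Suppose that $\pi$ and $\pi'$ are congruent modulo $p^N$. By the Chebotarev density theorem, their representations \eqref{eq:lowest} have congruent characters for all $m$. The determinants in \eqref{eq:lowest} are units, so the characteristic polynomials on each $V_\lambda$ are congruent. We now take norms to $\Q_p$. This shows that the underlying $F$-isocrystals $M$ and $M'$ of rank $n$ on $U$ are congruent modulo $p^N$ on $G_K$. Theorem \ref{thm:uniform} gives
\[\Sw(M')\le b(U)+2\Sw(M).\]

Fix $\pi$. By \S\ref{ss:facts}\ref{f:GOS} and the trace formula, the partial $L$-function of $\pi'$ over $U_0$ has bounded degree. The irreducible $\ell$-adic sheaf attached to $\pi'$ by Lafforgue \cite{Lafforgue} has the same $L$-function. Its Swan conductors are therefore bounded, by the Grothendieck--Ogg--Shafarevich formula. Up to constant twists there are finitely many irreducible lisse sheaves on $U_0$ of given rank and bounded ramification (see \cite{EK}). Only finitely many twists occur, because the determinant takes values in the roots of unity of $E$.
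\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:av}]
The Dieudonn\'e isocrystal $M'$ of $A$ is overconvergent by \cite{Etesse}. Its generic slopes are $0$ and $1$. The representations $V_0(M')$ and $V_1(M')$ are obtained from the \'etale $p$-adic Tate module and its dual by extension of scalars. So $M'$ is wildly congruent modulo $p^N$ to a constant $F$-isocrystal $M$ with the same slopes. For $N=N(p,2d,\epsilon/(2d))$, Theorem \ref{thm:uniform} gives $\Sw(M')\le\epsilon\,b(U)$. By \cite{KMes}, the isocrystal $M'$ has the same $L$-function as the dual of the $\ell$-adic Tate module. Comparing Euler characteristics shows that their total Swan conductors agree. The last assertion holds because this conductor is an integer.
\end{proof}

\end{document}
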